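# Hidden photons beyond the kaon mass at NICA: the case of proton collisions at SPD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the sensitivity of the Spin Physics Detector (SPD) at NICA to hidden photons in $pp$ collisions at $\sqrt s=27$ GeV. The signal is normalised to meson data taken at this energy and is bounded from below in closed form. We keep the running time, efficiency and background-free criterion of the earlier heavy-ion study. For minimal flight distances of 0.1, 0.5 and 1 mm, the mass reach of the displaced $e^+e^-$ search rises from less than 0.45, 0.40 and 0.35 GeV to at least 0.65, 0.55 and 0.50 GeV. The new region, at mixing near $10^{-5}$, is not excluded by present data. A prompt search with background included reaches mixing $(2\text{–}3)\times10^{-4}$ at 20–100 MeV. For axion-like particles we add the source $\omega\to a\gamma$. The displaced results depend on a background rejection that we estimate only roughly.

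**1.** The NICA collider in Dubna has two interaction points. The Multi-Purpose Detector (MPD) is designed for heavy ions. SPD is to record proton collisions at energies up to 27 GeV and luminosity up to $10^{32}\,\mathrm{cm^{-2}s^{-1}}$, with a silicon vertex detector and a triggerless readout [1].

Gorbunov and Kalashnikov [2] proposed to search at MPD for displaced decays of hidden photons $A'$ and axion-like particles (ALPs). They considered Bi+Bi collisions and found that the mass reach stays below the kaon mass. We know of no later improvement of this projection, and of no such estimate for SPD.

The region of interest is still open. The latest FASER search excludes hidden photons up to about 0.2 GeV [3], and the displaced search of LHCb covered 0.214–0.35 GeV [4]. Prompt searches constrain the mixing $\epsilon$ at the level of several times $10^{-4}$ to $10^{-3}$ [4,5]. Above 0.4 GeV, beam dumps probe only $\epsilon$ of order $10^{-6}$ and below (see the review [6]). The LHCb Run 3 projection of Ref. [7] quotes the mass interval 0.21–0.52 GeV, and Ref. [8] treats later upgrades.

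In this Letter we show that NICA can pass both the kaon mass and, for the most optimistic vertex cut, the end of that interval. Proton running supplies about 400 times more $\omega$ mesons than assumed in Ref. [2]. The transition form factors, omitted there, strongly enhance heavy $A'$ production, and $\rho$–$A'$ mixing continues it past the $\omega\to\pi^0A'$ threshold. These mechanisms are known, as is their relation to the dilepton spectrum [7,9,10]. Our contribution is the resulting NICA reach. All numbers follow from the formulas below, without simulation.

**2.** For a direct comparison we adopt the benchmark of Ref. [2]:

- The run lasts 50 weeks at design luminosity, which at SPD gives $3.0\ \mathrm{fb^{-1}}$.
- A particle with proper decay length $\tau$ and boost $u=\gamma\beta$ is counted with probability $\exp(-L_{min}/u\tau)$, where $L_{min}=0.1$, 0.5 or 1 mm.
- An $e^+e^-$ pair is identified with efficiency 0.16 and background is neglected. The 95% CL sensitivity then corresponds to 18 events.

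We add two restrictions. Parent mesons must have rapidity $|y|<2$. We also quote only couplings with $\tau\le5$ mm, so that the finite detector size is irrelevant. The 50 MeV threshold of MPD is not applied, since the parents we count have GeV-scale momenta.

Inclusive cross sections were measured at $\sqrt s\simeq27.4$ GeV by LEBC-EHS [11]. They are 127, 9.8, 12.6 and 12.8 mb for $\pi^0$, $\eta$, $\rho^0$ and $\omega$, so
$$N_\pi=3.8\times10^{14},\qquad N_\eta=2.9\times10^{13},\qquad N_\rho=N_\omega=3.8\times10^{13}. \tag{1}$$
The equality of the $\rho$ and $\omega$ yields is confirmed by dimuon data [12].

For a meson of mass $M$ we model the spectrum as
$$\frac{d^2n}{dy\,dm_T}=\frac{\lambda}{2\cosh^2\lambda y}\;\frac{m_T\,e^{-(m_T-M)/T}}{T(M+T)} . \tag{2}$$
The rapidity shape is that used by NA60 at the same energy [13], with $\lambda=0.5$ for pions and $\lambda=0.7$ for the heavier mesons. We choose $T=0.16$ GeV, which gives $\langle p_T\rangle=0.35$ GeV for $\pi^0$ and 0.52 GeV for $\omega$. The $\omega$ is taken to be unpolarised.

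The decay kinematics can be removed by an inequality. Let the parent have boost $u=\sinh\zeta$. Let the daughter be emitted isotropically with boost $\sinh\chi$ in the parent frame, and have boost $u'=\sinh\zeta'$ in the laboratory. Then $\cosh\zeta'$ is uniform between $\cosh(\zeta-\chi)$ and $\cosh(\zeta+\chi)$, and
$$\Big\langle\frac1{u'}\Big\rangle=\frac{1}{2\sinh\zeta\sinh\chi}\int_{|\zeta-\chi|}^{\zeta+\chi}d\zeta'=\frac{\min(\zeta,\chi)}{\sinh\zeta\,\sinh\chi}\le\frac1u . \tag{3}$$

Now select parents with $y_1<|y|<2$ and $m_T>m_0$. By Eq. (2) their fraction is
$$w=(\tanh2\lambda-\tanh\lambda y_1)\,\frac{m_0+T}{M+T}\,e^{-(m_0-M)/T}. \tag{4}$$
In this sample $\langle1/m_T\rangle=1/(m_0+T)$, and $u\ge m_T\sinh|y|/M$ for every parent. Jensen's inequality and Eq. (3) therefore give, for the average over all parents,
$$\big\langle e^{-L_{min}/u'\tau}\big\rangle\ \ge\ w\,e^{-L_{min}/\bar u\tau},\qquad \bar u=\frac{m_0+T}{M\,\langle1/\sinh|y|\rangle}. \tag{5}$$

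We use two samples, with the rapidity average found by Simpson's rule.

- **Sample I** has $y_1=0.5$ and $m_0=M$. Here $\langle1/\sinh|y|\rangle=0.92$, so $w=0.55$ and $\bar u\ge1.3$ for $\eta$, $\rho$ and $\omega$.
- **Sample II** has $y_1=1.5$ and $m_0=1$ GeV. Here $\langle1/\sinh|y|\rangle\le0.373$. We obtain $(w,\bar u)=(0.0022,\,23)$ for $\pi^0$, $(0.010,\,5.6)$ for $\eta$ and $(0.032,\,3.9)$ for $\omega$.

Sample I determines the mass reach and depends on $T$ only through $1+T/M$. Sample II probes short lifetimes.

**3.** We begin with a hidden photon of mass $m$ and interaction $-\frac\epsilon2F_{\mu\nu}F'^{\mu\nu}$. It couples to the electromagnetic current, so every source of virtual photons produces it with the same kinematics. Writing the number of hidden photons as $\epsilon^2Y$, one has [7,9]
$$\frac{dN_{e^+e^-}}{dm}=\frac{2\alpha}{3\pi}\,\frac{Y(m)}{m}. \tag{6}$$

For $P\to\gamma A'$ with $P=\pi^0,\eta$, and for $\omega\to\pi^0A'$, this gives
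$$Y_P=2N_P\,\mathrm{Br}(P\to\gamma\gamma)\Big(1-\frac{m^2}{M_P^2}\Big)^3|F_P|^2, \tag{7}$$
$$Y_\omega=N_\omega\mathrm{Br}(\omega\to\pi^0\gamma)\,\frac{\big[(M_\omega^2-(m+M_\pi)^2)(M_\omega^2-(m-M_\pi)^2)\big]^{3/2}}{(M_\omega^2-M_\pi^2)^3}\,|F_\omega|^2 . \tag{8}$$
The branching ratios are 0.988, 0.394 and 0.083 [14], and we set $F_\pi=1$. NA60 measured $|F|^2=(1-m^2/\Lambda^2)^{-2}$ with $\Lambda_\eta^{-2}=1.934\ \mathrm{GeV^{-2}}$ and $\Lambda_\omega^{-2}=2.223\ \mathrm{GeV^{-2}}$ [13]. The $\omega$ data extend to 0.64 GeV, so Eq. (8) needs no extrapolation.

The same experiment measured the $\rho$ line shape,
$$f(m)\propto\frac{(1-4M_{\pi^\pm}^2/m^2)^{3/2}\,m^{3/2}e^{-m/T_\rho}}{(M_\rho^2-m^2)^2+M_\rho^2\Gamma^2(m)},\qquad \Gamma(m)=\Gamma_0\frac{M_\rho}{m}\Big(\frac{q}{q_0}\Big)^3 .$$
Here $M_\rho=766$ MeV, $\Gamma_0=149$ MeV and $T_\rho=161$ MeV. We take $q$ to be the pion momentum in the two-pion decay, with $q_0$ its value at the pole. Normalising $f$ to unit integral gives $f=0.48$, 0.90, 1.17, 1.60 and $2.37\ \mathrm{GeV^{-1}}$ at $m=0.40$, 0.50, 0.55, 0.60 and 0.65 GeV. Equation (6) then yields
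$$Y_\rho=\frac{3\pi m}{2\alpha}\,N_\rho\,\mathrm{Br}(\rho\to e^+e^-)\,f(m),\qquad \mathrm{Br}(\rho\to e^+e^-)=4.7\times10^{-5}. \tag{9}$$
In this channel the $A'$ carries the momentum of an off-shell $\rho$, so Eq. (5) applies with $M=m$.

For decays to Standard Model particles only, the electronic branching ratio and the decay length are
$$B_e=\frac1{1+\phi\,(1+R)},\qquad \tau=\frac{\ell}{\epsilon^2},\qquad \ell=\frac{3B_e}{\alpha m}. \tag{10}$$
Here $\phi=(1+2m_\mu^2/m^2)\sqrt{1-4m_\mu^2/m^2}$ above the dimuon threshold and zero below it, and $R$ is the measured hadronic ratio [14]. Table 1 collects the inputs.

**Table 1.** Yields in units of $10^{12}$, and decay parameters. A dash marks a closed or neglected channel.

| $m$, GeV | $Y_\pi$ | $Y_\eta$ | $Y_\omega$ | $Y_\rho$ | $R$ | $B_e$ | $\ell$, fm |
|---|---|---|---|---|---|---|---|
| 0.02 | 703 | 22.8 | 3.2 | – | 0 | 1 | 4056 |
| 0.05 | 482 | 22.5 | 3.1 | – | 0 | 1 | 1622 |
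| 0.10 | 68.9 | 21.5 | 3.1 | – | 0 | 1 | 811 |
| 0.20 | – | 17.5 | 3.0 | – | 0 | 1 | 406 |
| 0.30 | – | 11.5 | 2.9 | – | 0.02 | 0.525 | 142 |
| 0.40 | – | 4.88 | 2.69 | 0.22 | 0.2 | 0.463 | 93.9 |
| 0.50 | – | 0.40 | 2.42 | 0.52 | 0.6 | 0.388 | 62.9 |
| 0.55 | – | – | 2.22 | 0.74 | 1.0 | 0.335 | 49.4 |
| 0.60 | – | – | 1.83 | 1.11 | 1.8 | 0.264 | 35.7 |
| 0.65 | – | – | – | 1.78 | 3.2 | 0.193 | 24.1 |

By Eq. (5), the number of displaced pairs obeys
$$N_S\ \ge\ wYB_e\,\epsilon^2e^{-x}=N_*\,x\,e^{1-x},\qquad x=\frac{\epsilon^2L_{min}}{\bar u\ell},\qquad N_*=\frac{w\bar u\,YB_e\ell}{e\,L_{min}} . \tag{11}$$
The right-hand side peaks at the value $N_*$. If $N_*>18$, all couplings between the two roots of $xe^{1-x}=18/N_*$ are probed.

For example, take $m=0.5$ GeV and $L_{min}=0.5$ mm. Sample I gives $N_*=43$, with roots $x=0.186$ and 2.95. The probed interval is $5.5\times10^{-6}<\epsilon<2.2\times10^{-5}$. Table 2 lists the results for all masses.

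**Table 2.** Intervals of $\epsilon/10^{-5}$ probed at 95% CL in the background-free benchmark. Each is the union of the intervals from sample I (summed over $\eta$, $\omega$, $\rho$) and sample II (one parent at a time). The second column is $N_*$ for sample I. For $m\le0.4$ GeV the lower end is set by our restriction $\tau\le5$ mm.

| $m$, GeV | $N_*$ at 1 mm | $L_{min}=0.1$ mm | $L_{min}=0.5$ mm | $L_{min}=1$ mm |
|---|---|---|---|---|
| 0.02 | | 2.8–360 | 2.8–150 | 2.8–100 |
| 0.05 | | 1.8–220 | 1.8–90 | 1.8–61 |
| 0.10 | | 1.3–130 | 1.3–54 | 1.3–36 |
| 0.20 | 2200 | 0.90–41 | 0.90–16 | 0.90–10 |
| 0.30 | 280 | 0.53–20 | 0.53–6.5 | 0.53–3.2 |
| 0.40 | 89 | 0.43–12 | 0.43–3.5 | 0.43–2.2 |
| 0.50 | 21 | 0.51–7.3 | 0.55–2.2 | 0.65–1.2 |
| 0.55 | 12.9 | 0.59–5.4 | 0.69–1.6 | – |
| 0.60 | 7.3 | 0.68–4.1 | – | – |
| 0.65 | 2.2 | 1.3–2.3 | – | – |

The mass reach is thus at least 0.65, 0.55 and 0.50 GeV for the three cuts. A 30% smaller yield would lower these values by no more than about 0.02 GeV. If hidden decays multiply the total width by $h$, then $N_*\to N_*/h^2$. At 0.1 mm the reach is still 0.55 GeV for $h=2$ and 0.30 GeV for $h=10$.

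To compare with MPD, we bound its signal from above. Since $xe^{-x}\le1/e$, at any coupling
$$N_S\le\frac{B_e\,\ell}{e\,L_{min}}\sum_XY_X\langle u'\rangle_X,\qquad \langle u'\rangle_X\le\langle\gamma\rangle_X\cosh\chi . \tag{12}$$
We insert the inputs of Ref. [2], namely $N_\eta=10^{12}$, $N_\omega=10^{11}$ and $F=1$. We allow $\langle\gamma\rangle\le3$, that is, a mean $\eta$ energy up to 1.6 GeV, which is generous at $\sqrt{s_{NN}}=9.2$ GeV. With $R=0.35$ at 0.45 GeV and $R=0.1$ at 0.35 GeV, we find
$$N_S\lesssim11\ \ (0.45\text{ GeV},\ 0.1\text{ mm}),\qquad N_S\lesssim8.4\ \ (0.40\text{ GeV},\ 0.5\text{ mm}),\qquad N_S\lesssim11\ \ (0.35\text{ GeV},\ 1\text{ mm}).$$
All three are below 18. Hence SPD with the 1 mm cut reaches higher masses than MPD with the 0.1 mm cut.

The coupling reach improves as well. Even with unit decay probability, the MPD inputs require $\epsilon\ge(18/YB_e)^{1/2}$. This is $1.1\times10^{-5}$ at 0.3 GeV and $2.2\times10^{-5}$ at 0.4 GeV, two and five times above the lower ends in Table 2. At 0.5 GeV the yield $Y$ grows about 680-fold. Meson statistics contribute a factor 120, form factors 4.8 and $\rho$ mixing 1.2.

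The neglect of background is an assumption, and three effects limit it. The estimates that follow are orders of magnitude only.

*Multiple scattering.* A transverse kick $\Delta p$ at distance $r$ shifts the apparent vertex by about $2r\Delta p/m$. For $r=3$ cm and $\Delta p=1$ MeV this is 0.1 mm at $m=0.5$ GeV and 0.6 mm at 0.1 GeV, and more for inclined tracks. The 0.1 mm benchmark is therefore optimistic at either detector, and the 1 mm column is the most credible.

*Kaon decays.* Below the pion mass, $K_S\to\pi^0\pi^0$ followed by a Dalitz decay gives truly displaced pairs at both detectors. The first three rows of Table 2 assume that a pointing cut removes them. Above $m_K$ no single kaon decay can contribute.

*Charm.* This background is much larger at SPD than at MPD. Take $\sigma_{c\bar c}\sim20\,\mu$b, a double semileptonic fraction $10^{-2}$, a mass-window fraction $10^{-2}$ and an efficiency 0.08. About $5\times10^5$ pairs remain, with impact parameters of mean $b_0\approx0.2$ mm. To imitate a vertex at 1 mm for $m=0.4$ GeV, both impact parameters must exceed $b\approx0.35$ mm. They must also lie in the pair plane and match in size, within $\pm2\sigma_b$ for a resolution $\sigma_b\approx40\,\mu$m. For independent exponential distributions the probability is about
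$$\tfrac12e^{-2b/b_0}\,\frac{4\sqrt2\,\sigma_b}{b_0}\Big(\frac{2\sigma_b}{\pi b}\Big)^2\sim10^{-4}.$$
This leaves several tens of events before any veto on additional displaced tracks. At this mass the peak signal is at least $0.16\times89=14$ identified events, enough for 95% CL over about 40 background events. So the gain over MPD at 1 mm does not need a vanishing background. The end points of the mass reach do need a nearly vanishing one.

At low masses the large statistics also allow a prompt resonance search, which needs no displacement. Let $\mathcal E$ be the overall efficiency and $\sigma_m$ the mass resolution. A window of width $2.8\sigma_m$ contains 84% of the peak. By Eq. (6), the signal and background in it are
$$S=0.84\,\epsilon^2YB_e\mathcal E,\qquad B=k\,\frac{2\alpha}{3\pi}\,\frac{2.8\sigma_m}{m}\,Y\mathcal E ,$$
where $k\ge1$ accounts for combinatorial pairs and conversions. The condition $S=1.96\sqrt B$ gives
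$$\epsilon_{prompt}^2=\frac{2.33}{B_e}\left(\frac{2\alpha}{3\pi}\,\frac{2.8\,k\,\sigma_m}{m\,Y\mathcal E}\right)^{1/2}. \tag{13}$$

We require $p_T>0.4$ GeV for the pair and $p_T>0.1$ GeV for each electron. For $\pi^0$ and $\eta$ parents and $m\le0.2$ GeV, the acceptance is bounded by the product of three factors.

(i) The fraction of parents with $|y|<2$ is $\tanh2\lambda\ge0.76$.

(ii) By Eq. (2), the fraction of parents with transverse momentum above $p$ is at least its massless limit $G(p)=(1+p/T)e^{-p/T}$. Half of the decays emit the $A'$ into the hemisphere along the parent's transverse motion. It then carries at least a fraction $z$ of the parent's $p_T$, with $z$ uniform between $(1+m^2/M^2)/2$ and 1. The pair cut is therefore passed with probability at least
$$\int_{1/2}^1G\Big(\frac{0.4\ \mathrm{GeV}}{z}\Big)dz=e^{-2.5}-\tfrac12e^{-5}>0.078 .$$

(iii) Each electron has transverse momentum at least $(p_T-m_T|\cos\theta|)/2$. Here $p_T$ and $m_T$ refer to the pair, and $\theta$ is the decay angle to its transverse boost. The cut is passed for $|\cos\theta|<0.44$. The least favourable distribution, $1+\cos^2\theta$, assigns this range a probability 0.35.

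The product exceeds 0.02, so we take $\mathcal E=0.02\times0.16$. For the benchmark values $\sigma_m=2$ MeV and $k=4$, Eq. (13) gives
$$\epsilon_{prompt}=2.5,\ 2.2,\ 2.8\times10^{-4}\qquad\text{at}\qquad m=20,\ 50,\ 100\ \text{MeV}. \tag{14}$$
The result scales only as $(k\sigma_m/\mathcal E)^{1/4}$. It is a statistical limit and requires a background that is smooth to a few parts in $10^5$ across the window.

Present prompt limits in this range are $(0.5\text{–}1)\times10^{-3}$ [5]. The values (14) also lie below the upper ends in Table 2 for every $L_{min}$. Within the stated benchmarks, the two searches together close the gap between beam-dump and prompt limits at 20–100 MeV.

**4.** We turn to an ALP with interaction $\frac g4aF_{\mu\nu}\tilde F^{\mu\nu}$ and $\tau=64\pi/(g^2m^3)$. Reference [2] produced it through $P\to\gamma\gamma a$ and photon fusion. The large $\omega$ sample opens a two-body channel.

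The cross section of $e^+e^-\to a\gamma$ is $(\alpha g^2/24)(1-m^2/s)^3$ [15]. Dividing by $4\pi\alpha^2/3s$ gives the ratio of $a\gamma$ to lepton-pair production by a virtual photon. With $\mathrm{Br}(\omega\to e^+e^-)=7.4\times10^{-5}$, the number of ALPs is
$$N_a=N_\omega\,\mathrm{Br}(\omega\to e^+e^-)\,\frac{g^2M_\omega^2}{32\pi\alpha}\Big(1-\frac{m^2}{M_\omega^2}\Big)^3=2.3\times10^9\,(g\cdot\mathrm{GeV})^2\Big(1-\frac{m^2}{M_\omega^2}\Big)^3. \tag{15}$$

Equation (11) applies with $\epsilon^2Y\to N_a$, $\epsilon\to g$, $B_e\to1$ and $\ell\to64\pi/m^3$. As in Ref. [2], we require three diphoton events. Sample I with $L_{min}=0.1$ mm gives $N_*=25$ at 0.2 GeV and $N_*=5.6$ at 0.3 GeV. The probed intervals are $g=(0.55\text{–}5.5)\times10^{-4}$ and $(0.7\text{–}2.2)\times10^{-4}\ \mathrm{GeV^{-1}}$, and the reach ends near 0.34 GeV.

For comparison, the same ratio and Eqs. (6) and (7) give the rate of $\eta\to\gamma\gamma a$ without interference. Interference between the identical photons can at most double it. For $F_\eta=1$ and $\mu=m^2/M_\eta^2$,
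$$\mathrm{Br}(\eta\to\gamma\gamma a)\le\mathrm{Br}(\eta\to\gamma\gamma)\,\frac{g^2M_\eta^2}{24\pi^2}\int_\mu^1(1-v)^3\Big(1-\frac\mu v\Big)^3dv . \tag{16}$$
At 0.2 GeV the integral is 0.024. The MPD sample then contains at most $1.2\times10^7(g\cdot\mathrm{GeV})^2$ ALPs from $\eta$ decays, 160 times fewer than Eq. (15). By Eq. (12) they give at most about one event.

These ALP numbers inherit the premise of Ref. [2] that a diphoton vertex can be located to 0.1 mm. A calorimeter cannot do this, so they improve the production estimate without establishing a feasible search. We make no comparison with the photon-fusion channel.

**5.** In summary, proton collisions at SPD extend the NICA hidden photon reach past the kaon mass. Under the benchmark of Ref. [2], the mass reach grows by at least 0.15–0.20 GeV for each vertex cut, up to 0.65 GeV. The intervals found at 0.4–0.65 GeV are not excluded by existing searches. Those at 0.55–0.65 GeV also lie above the mass interval quoted for LHCb Run 3 [7], although we claim no advantage over later LHCb upgrades.

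Within the spectrum (2), the yields are lower bounds. Muon pairs, $\eta'$ decays, bremsstrahlung and the discarded part of phase space would all add signal. The projection requires the complete SPD setup, planned for the 2030s [1], and a dielectron selection in its online filter. The main open question is the rejection of charm and scattering tails above 0.45 GeV, which needs a full detector study.

**References**

[1] A. Guskov (SPD), arXiv:2601.22304; SPD Collaboration, Technical Design Report, arXiv:2404.08317.

[2] D. Gorbunov and D. Kalashnikov, arXiv:2401.12893.

[3] FASER Collaboration, arXiv:2612.35105.

[4] LHCb Collaboration, Phys. Rev. Lett. 124 (2020) 041801.

[5] NA48/2 Collaboration, Phys. Lett. B 746 (2015) 178; BaBar Collaboration, Phys. Rev. Lett. 113 (2014) 201801.

[6] A. Caputo and R. Essig, arXiv:2603.08430.

[7] P. Ilten, Y. Soreq, J. Thaler, M. Williams and W. Xue, Phys. Rev. Lett. 116 (2016) 251803.

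[8] D. Craik, P. Ilten, D. Johnson and M. Williams, arXiv:2203.07048.

[9] J. D. Bjorken, R. Essig, P. Schuster and N. Toro, Phys. Rev. D 80 (2009) 075018.

[10] A. W. Romero Jorge, L. Sagunski, G.-W. Yuan, T. Song and E. Bratkovskaya, arXiv:2601.15066.

[11] M. Aguilar-Benitez et al. (LEBC-EHS), Z. Phys. C 50 (1991) 405.

[12] NA60 Collaboration, arXiv:2012.14385.

[13] R. Arnaldi et al. (NA60), arXiv:1608.07898.

[14] Particle Data Group, Phys. Rev. D 110 (2024) 030001.

[15] M. J. Dolan, T. Ferber, C. Hearty, F. Kahlhoefer and K. Schmidt-Hoberg, JHEP 12 (2017) 094.
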